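\documentclass{article}
\usepackage{amsmath,amssymb}

\def\noi{\noindent}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Fix{\mathop{\rm Fix}}
\def\Sym{\mathop{\rm Sym}}
\def\lk{\mathop{\rm lk}}
\def\st{\mathop{\rm st}}
\def\LL{\mathcal L}
\def\Gt{\widetilde G}
\def\sm{\smallsetminus}
\def\sect#1{\bigskip\noi{\bf #1}.\par\nobreak\smallskip}
\def\stat#1{\medskip\noi{\bf #1}.}
\def\pf{\smallskip\noi{\it Proof.} }
\def\rem{\smallskip\noi{\it Remark.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Centralizers of involutions in arbitrary Coxeter groups}

\bigskip

\sect{Introduction}

Serre [Se 23] proved, type by type, that in a finite Coxeter group the centralizer $G_u$ of an involution $u$ is generated by involutions of degree $1$ and $2$. In an infinite Coxeter group this may fail, already for a reflection [Br 96]. We remove the finiteness hypothesis and compute the defect exactly. The involutions of degree $1$ and $2$ always generate a normal subgroup of $G_u$ which has a complement, and this complement is the fundamental group of a special cube complex read off from the Coxeter graph (th.~1.1). Hence Serre's conclusion holds if and only if $G_u$ has no infinite cyclic quotient (cor.~1.2). Conversely, up to finite covers, every compact special cube complex occurs (th.~1.3). When the Coxeter graph is a forest, we list the obstructions (th.~1.4).

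\sect{1. First statements}

Let $(G,S)$ be a Coxeter system with $S$ finite, and let $\Delta$ be its Coxeter graph: $s$ and $t$ are adjacent when $m(s,t)\geqslant3$. Let $V$ be the geometric representation, with basis $(\alpha_s)_{s\in S}$. For $I\subset S$ we write $G_I$, $V_I$, $\Phi_I$ for the corresponding subgroup, subspace and set of roots. If $G_I$ is finite, $I$ is called {\it spherical}, and $w_I$ denotes the longest element of $G_I$.

Twisted involutions require no extra work, so we fix an automorphism $\theta$ of $(G,S)$ with $\theta^2=1$; it acts on $V$ by permuting the $\alpha_s$. The main case is $\theta=1$. An {\it involution} is an element of square $1$, and its {\it degree} is the multiplicity of its eigenvalue $-1$ on $V$. For an involution $u$ of the coset $G\theta$, put:

\smallskip
\quad $G_u=$ the centralizer of $u$ in $G$,

\quad $G_u^1=$ the subgroup generated by the reflections lying in $G_u$,

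\quad $G_u^2=$ the subgroup generated by the involutions of degree $1$ and $2$ lying in $G_u$,

\quad $\Gamma_u=G_u/G_u^1$.

\medskip
\noi{\it The complex $X$.} A subset $J$ of $S$ is {\it admissible} if it is spherical and $\theta$-stable, and if the involution $u_J=w_J\theta$ acts as $-1$ on $V_J$. An edge $\{a,b\}$ of $\Delta$ is {\it odd} if $m(a,b)$ is an odd integer and $\theta$ fixes $a$ and $b$. Two subsets of $S$ are {\it distant} if they are disjoint and no edge of $\Delta$ joins them.

Let $X$ be the following cube complex. Its vertices are the admissible subsets. Whenever an admissible set $J_0$ and odd edges $e_1,\dots,e_k$ are pairwise distant, $X$ has a $k$-cube $(J_0;e_1,\dots,e_k)$, whose vertices are the sets $J_0\cup\{s_1,\dots,s_k\}$ with $s_i\in e_i$. Thus an edge of $X$ moves one element $b$ of $J$ along an odd edge $\{a,b\}$ which is distant from the rest of $J$. We call this a {\it slide}, and write $b\to a$.

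The involution $u$ is $G$-conjugate to some $u_J$, and the possible sets $J$ are the vertices of one connected component $X_u$ of $X$ (this is reproved in \S\S3,4). Put $\pi_u=\pi_1(X_u)$.

\stat{Theorem 1.1} (a) {\it $G_u\simeq G_u^2\rtimes\pi_u$.}

(b) {\it $X_u$ is a compact special cube complex of dimension $\leqslant\deg(u)$. In particular it is aspherical, and $\pi_u$ embeds in a right-angled Artin group.}

(c) {\it $\Gamma_u\simeq R_2\rtimes\pi_u$, where $R_2$ is a Coxeter group, possibly of infinite rank, whose Coxeter generators are images of involutions of degree $2$ of $G_u$.}

\smallskip
\noi{\small[The word ``special'' is defined in \S2.]}

\stat{Corollary 1.2} {\it The group $G_u^2$ contains every element of finite order of $G_u$. The following are equivalent}:

(i) {\it $G_u$ is generated by involutions of degree $1$ and $2$};

(ii) {\it $G_u$ is generated by elements of finite order};

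(iii) {\it $G_u$ has no quotient isomorphic to $\Z$};

(iv) {\it $X_u$ is simply connected.}

\smallskip
For $G$ finite, (iii) is automatic and we recover [Se 23], th.~1.1. For $u$ a reflection and $\theta=1$, $X_u$ is a component of the graph of odd edges, and $\pi_u$ is the free group of Brink's theorem [Br 96].

Up to finite index, nothing can be said about $\pi_u$ beyond (b):

\stat{Theorem 1.3} {\it Let $Y$ be a compact connected special cube complex. There are a Coxeter system $(G,S)$, with $S$ finite and all labels $m(s,t)\leqslant4$, and an involution $u\in G$, such that $X_u$ is a subdivision of a finite cover of $Y$.}

\smallskip
For instance, by [Ag 13], every closed hyperbolic $3$-manifold group has a subgroup of finite index of the form $G_u/G_u^2$.

\medskip
Take $\theta=1$, and say that $G$ has {\it property} (P) if $G_u=G_u^2$ for all involutions $u\in G$. Consider two kinds of labelled trees, in which the labels not mentioned are arbitrary:

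\smallskip
(D) a path $v_0,v_1,\dots,v_{2k+1}$ $(k\geqslant0)$ in which the edges $v_{2i-1}v_{2i}$ $(1\leqslant i\leqslant k)$ are odd, with two leaves attached by odd edges to $v_0$, and two to $v_{2k+1}$;

(E) a vertex with three legs of length $2$, the six edges being odd.

\smallskip
\noi Their shapes are $\widetilde D_{2k+5}$ and $\widetilde E_6$.

\stat{Theorem 1.4} {\it If $\Delta$ has a cycle of odd edges, $G$ does not have property} (P). {\it If $\Delta$ is a forest, $G$ has property} (P) {\it if and only if $\Delta$ contains no tree of kind} (D) {\it or} (E).

\smallskip
This settles the case where all edges of $\Delta$ are odd, and also the affine case: {\it an irreducible affine Weyl group has property} (P) {\it if and only if its finite Weyl group contains $-1$.} For unrestricted $\Delta$ we give no such list; deciding (P) is then coNP-hard (prop.~6.3).

\medskip
\noi{\it Remarks.} 1) The proof of th.~1.1 does not use the classification of finite Coxeter groups, so it is a direct proof of the kind asked for in [Se 23], \S2. I claim no novelty on that point: in the finite case a uniform argument can also be drawn from the description of $G_u$ used in the theory of real reductive groups, cf.\ [Vo 82], prop.~3.12 and [Rie 13], \S7.3. Normalizers of parabolic subgroups of finite Coxeter groups are treated in [Ho 80] and [DPR 25].

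2) Let $\theta=1$. The representatives $u_J$ are due to Richardson [Ric 82]. The $1$-skeleton of $X$ consists of the ``higher rank odd graphs'' of [MSSV 24], where the components are shown to classify involutions. The group $G_u$ is the normalizer of a finite parabolic subgroup (see [Nu 22]), so the work of Brink--Howlett [BH 99] and Borcherds [Bor 98] applies to it; see also [Nu 11] for centralizers of parabolic subgroups. These works split off a Coxeter group. For a general normalizer the remaining factor may have torsion; its virtual cohomological dimension is bounded in [Bor 98] and [Al 12]. What th.~1.1 adds is the identification of the two factors for an involution, and the special cubical structure of the second one.

\sect{2. The complex $X$ is special}

The {\it Salvetti complex} of a right-angled Artin group $A$ has one vertex, and one $k$-cube for each set of $k$ pairwise commuting generators. A map of cube complexes is a {\it local isometry} if it embeds each vertex link as a full subcomplex. We call a compact cube complex {\it special} if it admits a local isometry to a Salvetti complex (``$A$-special'' in [HW 08]). Such a complex is nonpositively curved, hence aspherical, and the fundamental group of each component injects in $A$, cf.\ [CW 04], [HW 08].

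Orient the odd edges of $\Delta$. Let $A$ be the right-angled Artin group with one generator $t_e$ for each odd edge $e$, where $t_e$ and $t_f$ commute when $e$ and $f$ are distant. Label a slide along $e$ by $t_e^{\pm1}$, according to its direction.

\stat{Proposition 2.1} {\it This labelling defines a local isometry from $X$ to the Salvetti complex of $A$.}

\pf From a vertex $J$ there is at most one slide along a given odd edge. Consider slides from $J$ along $e_1,\dots,e_k$, moving $b_1,\dots,b_k$. The set $J_0=J\sm\{b_1,\dots,b_k\}$ is admissible and distant from each $e_i$. So these slides span a cube if and only if the $e_i$ are pairwise distant. This is also the condition for their images to span a cube.

\smallskip
Slides preserve $|J|$, and $|J|\leqslant\deg(u_J)$. This gives th.~1.1 (b).

\stat{Corollary 2.2} {\it The fundamental group of a component of $X$ is torsion-free. If it is not trivial, it maps onto $\Z$.}

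\pf The lower central series of $A$ has trivial intersection, and its successive quotients are free abelian of finite rank [DK 92]. A nontrivial subgroup of $A$ has nontrivial image in the quotient attached to the last term which contains it. Both assertions follow.

\rem The complex $X$ is a state complex in the sense of [GP 07], and prop.~2.1 is the usual argument for such complexes and for graph braid groups [CW 04].

\sect{3. The fixed set of $u$}

For $I\subset S$, let $C_I$ be the set of $p\in V^*$ with $p(\alpha_s)=0$ for $s\in I$ and $p(\alpha_s)>0$ for $s\notin I$. Let $\overline C$ be the union of the $C_I$, and let $U$ be the union of the $xC_I$, with $x\in G$ and $I$ spherical. We use the following standard facts ([AB 08], \S2.6). The set $U$ is open and convex. The root hyperplanes are locally finite in $U$, and cut it into the facets $xC_I$. A $G$-orbit meets $\overline C$ in at most one point, and the stabilizer of a point of $C_I$ is $G_I$.

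\stat{Lemma 3.1} {\it Let $\tau$ be an automorphism of $(G,S)$, and let $p_0\in\overline C$, $x\in G$. If an element of $G\tau$ fixes $xp_0$, then $\tau$ fixes $p_0$.}

\smallskip
Indeed $\tau p_0$ lies in $\overline C$ and in the $G$-orbit of $p_0$.

\medskip
Let $F$ be the fixed set of $u$ in $U$. It is a nonempty convex open subset of the fixed space of $u$ in $V^*$. The roots vanishing on $F$ are those with $u\alpha=-\alpha$. Let $G_u^-$ be the group generated by the corresponding reflections. It is a normal subgroup of $G_u$ acting trivially on $F$. Put
$$\Gt=G_u/G_u^-.$$
The other roots cut out a locally finite arrangement of hyperplanes in $F$. Its {\it faces} are the nonempty sets $F\cap xC_I$, and we call $I$ the {\it type} of such a face. The faces of codimension $0$ and $1$ are the {\it chambers} and the {\it panels}. Write $C_I^\theta$ for the fixed set of $\theta$ in $C_I$.

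\stat{Proposition 3.2} (a) {\it If $F\cap xC_I\neq\varnothing$, then $\theta I=I$ and $F\cap xC_I=xC_I^\theta$.}

(b) {\it $F\cap xC_J$ is a chamber if and only if $J$ is admissible and $x^{-1}ux=u_J$. In that case $G_u^-=xG_Jx^{-1}$.}

(c) {\it $\Gt$ acts freely on the set of chambers, and two chambers are in the same orbit if and only if they have the same type.}

\pf After conjugating $u$, we may take $x=1$ in (a) and (b). Write $u=w\theta$. If $u$ fixes a point of $C_I$, then so does $\theta$, by lemma 3.1. Hence $\theta I=I$ and $w\in G_I$, so $u$ and $\theta$ agree on $C_I$. This proves (a).

If $F\cap C_J$ is a chamber, the roots vanishing on $F$ are those of $\Phi_J$. So $G_u^-=G_J$ and $u=-1$ on $V_J$. As $w\in G_J$, this forces $w=w_J$. Conversely, let $J$ be admissible. The linear forms fixed by $u_J$ are the $\theta$-invariant forms vanishing on $V_J$, and $C_J^\theta$ is open among them. This proves (b).

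By (b), if $xC_J^\theta$ and $x'C_J^\theta$ are chambers, then $x'x^{-1}$ commutes with $u$. The stabilizer of $xC_J^\theta$ in $G$ is $xG_Jx^{-1}=G_u^-$, and $G_u$ preserves types. This proves (c).

\medskip
To study the neighbourhood of a chamber, we may thus assume that $u=u_J$ and that the chamber is $C_J^\theta$. The faces in its closure are the $C_K^\theta$, with $K\supset J$ spherical and $\theta$-stable. The codimension of $C_K^\theta$ is the number of $\theta$-orbits in $K\sm J$. We have $V=V_K\oplus V_K^\perp$, where $V_K$ is Euclidean and $G_K$ acts trivially on $V_K^\perp$. Identify $V_K$ with its dual. Near $C_K^\theta$ only the roots of $\Phi_K$ matter. So the faces around $C_K^\theta$ correspond, with their types, to the faces cut out by $\Phi_K$ on the fixed space of $u$ in $V_K$.

The next proposition is the main step.

\stat{Proposition 3.3} {\it Let $u=u_J$, and let $o$ be a $\theta$-orbit in $S\sm J$ such that $K=J\cup o$ is spherical. Put $\nu=w_Jw_K$. The second chamber adjacent to the panel $C_K^\theta$ is $\nu C_{J'}^\theta$, where $J'=w_KJw_K$, and one of the following holds}:

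(i) {\it $J'=J$, and $\nu$ is an involution of degree $1$ or $2$ of $G_u$ which fixes the panel pointwise};

(ii) {\it $o$ has a single element $a$, and $J'$ is obtained from $J$ by a slide $b\to a$.}

\noi{\it Every slide from $J$ comes from exactly one panel of $C_J^\theta$.}

\pf We work in $V_K$. Let $(\omega_s)_{s\in K}$ be the basis dual to $(\alpha_s)_{s\in K}$. The fixed space of $u$ is the line spanned by $\omega=\sum_{s\in o}\omega_s$. Define two involutions of $V_K$ by
$$\rho=-u,\qquad\sigma=-w_K\theta.$$
Then $\rho$ is the orthogonal reflection along $\omega$. The map $\sigma$ permutes the $\alpha_s$, so it is an automorphism of $(G_K,K)$; it commutes with $\theta$. We have $\nu=\rho\sigma$ on $V_K$, and $\nu=1$ on $V_K^\perp$.

The second chamber corresponds to $-\omega=w_K\sigma\omega$. Its type is therefore $K\sm\sigma o=\sigma J=J'$, and it lies in $w_KC_{J'}=w_Kw_{J'}C_{J'}=\nu C_{J'}$.

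Since $\rho\in G_K\sigma$, lemma 3.1, applied to $G_K$, shows that the hyperplane $\Fix(\rho)$ is covered by the finitely many subspaces $x\Fix(\sigma)$, $x\in G_K$. Hence $\Fix(\sigma)$ has codimension $\leqslant1$. So {\it $\sigma$ is either the identity or a transposition of $K$.}

\smallskip
{\it First case}: $\sigma o=o$. Then $J'=J$. As $\sigma$ fixes $\omega$, it commutes with $\rho$ and differs from it. So $\nu$ is an involution which commutes with $u$. Its degree is $1$ if $\sigma=1$, and $2$ otherwise. It lies in $G_K$, hence fixes the panel pointwise. This is (i).

\smallskip
{\it Second case}: $\sigma o\neq o$. Then $\sigma$ is a transposition $(a\,b)$, with $a\in o$ and $b\notin o$. The sets $\{a,b\}$ and $o$ are $\theta$-stable, so $\theta$ fixes $a$ and $b$, and $o=\{a\}$. Put $L=K\sm\{a,b\}$. The reflection $\sigma\rho\sigma$ is along $\omega_b$, so it differs from $\rho$. Therefore $\nu=\rho\sigma$ is a rotation of order $>2$ in the plane $P=\R\omega_a+\R\omega_b$, and its fixed space is $P^\perp=V_L$.

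We claim that $m(a,b)\geqslant3$. Choose $p\in V_L$ whose stabilizer in $G_K$ is the pointwise stabilizer of $V_L$. Write $p=xp_0$, where $p_0$ is in the closed fundamental chamber of $G_K$, and $x\in G_K$ has minimal length. Let $G_I$ be the stabilizer of $p_0$. The group $xG_Ix^{-1}$ fixes $V_L$ and contains $\nu$, so its fixed space is exactly $V_L$. Hence $xV_I=P$ and $|I|=2$. Now $\sigma$ fixes $p$, hence also $p_0$ (lemma 3.1). So conjugation by $\sigma$ preserves $I$ and the coset $xG_I$, and it fixes the unique shortest element $x$ of that coset. Since $\sigma$ is not trivial on $P$, it is not trivial on $V_I$. Thus $I=\{a,b\}$. The dihedral group $G_I$ contains $x^{-1}\nu x$, whose order is $>2$. This proves the claim.

If an element of $L$ were adjacent to one of $a,b$, it would be adjacent to both, by the symmetry $\sigma$. But the graph of a finite Coxeter group has no triangle. So $\{a,b\}$ is distant from $L$. Finally $\theta$ is trivial on $\{a,b\}$, so $-w_{\{a,b\}}$ exchanges $\alpha_a$ and $\alpha_b$. This means that $m(a,b)$ is odd, and we have (ii).

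\smallskip
Conversely, given a slide $b\to a$ from $J$, the set $K=J\cup\{a\}$ is spherical and the associated $\sigma$ is $(a\,b)$. So the slide comes from the panel $C_K^\theta$, and from no other.

\rem For $\theta=1$, the elements $\nu$ are the generators used in [Ho 80] and [BH 99]. The fact that only odd edges can change $J$ is also found in [MSSV 24].

\stat{Proposition 3.4} {\it Let $u=u_J$, and let $C_K^\theta$ be a face of codimension $2$ in the closure of $C_J^\theta$. Suppose that all the panels around it are of kind} (ii). {\it Then $K=J_0\cup e\cup e'$, where $(J_0;e,e')$ is a square of $X$ containing $J$.}

{\it Conversely, each such square defines in this way a face of codimension $2$. There are exactly four chambers around that face, and their types are the four vertices of the square.}

\pf We have $K=J\cup\{a,a'\}$, with slides $b\to a$ and $b'\to a'$ from $J$. In particular $b'$ is the only neighbour of $a'$ in $J$. Let $J'$ be the result of the first slide. The next panel around the face corresponds to the orbit $\{a'\}$ of $K\sm J'=\{b,a'\}$. It is of kind (ii), so $a'$ has exactly one neighbour in $J'$.

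If $b=b'$, this neighbour must be $a$, and $a,b,a'$ form a triangle in $K$, which is impossible. So $b\neq b'$. The neighbour is then $b'$, and $a'$ is not adjacent to $a$. Thus $e=\{a,b\}$, $e'=\{a',b'\}$ and $J_0=J\sm\{b,b'\}$ are pairwise distant.

Conversely, for such a square we have $G_K=G_{J_0}\times G_e\times G_{e'}$. The fixed space of $u$ in $V_K$ is the sum of a line of $V_e$ and a line of $V_{e'}$. The roots of $\Phi_K$ cut it into four quadrants, whose types are as stated.

\sect{4. The groups $G_u^2$ and $\Gamma_u$}

Call a hyperplane $H$ of the arrangement a {\it mirror} if some element $r_H\neq1$ of $\Gt$ fixes it pointwise. As $\Gt$ acts freely on chambers, $r_H$ exchanges the two chambers adjacent to any panel of $H$. So it is unique, it has order $2$, and it exchanges the two sides of $H$. By prop.~3.3, {\it a panel is of kind} (i) {\it if and only if it lies in a mirror}. Moreover, each $r_H$ is the image of an involution of degree $1$ or $2$ of $G_u$.

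Let $R$ be the normal subgroup of $\Gt$ generated by the $r_H$. The components of the complement of the mirrors in $F$ are open and convex; call them {\it alcoves}. Take $u=u_J$, and let $\Omega$ be the alcove containing $C_J^\theta$. Let $\Sigma$ be the set of those $r_H$ such that $H$ contains a panel of some chamber of $\Omega$.

\stat{Proposition 4.1} {\it $(R,\Sigma)$ is a Coxeter system, and each $r_H$ is $R$-conjugate to an element of $\Sigma$. The group $R$ is simply transitive on the alcoves. Hence $\Gt=R\rtimes\Gt_\Omega$, where $\Gt_\Omega$ is the stabilizer of $\Omega$.}

\pf The argument is the classical one. Follow a gallery of chambers starting in $\Omega$. If it leaves $w\Omega$, with $w\in\langle\Sigma\rangle$, it crosses the mirror of some $wrw^{-1}$ with $r\in\Sigma$, and enters $wr\Omega$. So $\langle\Sigma\rangle$ is transitive on the alcoves, and every $r_H$ is of the form $wrw^{-1}$. In particular $\langle\Sigma\rangle=R$.

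For $r\in\Sigma$, let $P_r$ be the set of $w\in R$ such that $w\Omega$ and $\Omega$ are on the same side of the mirror of $r$. Then $1\in P_r$ and $P_r\cap rP_r=\varnothing$. If $w\in P_r$ and $wr'\notin P_r$, with $r'\in\Sigma$, then $r=wr'w^{-1}$, because the mirror of $wr'w^{-1}$ is the only one separating $w\Omega$ from $wr'\Omega$. By [Bo 68], IV.1.7, prop.~6, these three properties imply that $(R,\Sigma)$ is a Coxeter system and that $P_r=\{w:\ell(rw)>\ell(w)\}$. So any $w\neq1$ lies outside some $P_r$, and does not fix $\Omega$.

\stat{Proposition 4.2} {\it The types of the chambers of $F$ are the vertices of one component $X_u$ of $X$, and $\Gt_\Omega\simeq\pi_1(X_u)$.}

\pf Let $Z$ be the $2$-complex dual to the arrangement in $\Omega$. Its vertices, edges and $2$-cells are the faces of codimension $0$, $1$ and $2$ contained in $\Omega$. Since $\Omega$ is convex, a general position argument shows that $Z$ is connected and simply connected.

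Let $D\subset\Omega$ be a chamber of type $I$. A face in the closure of $D$ lies in $\Omega$ if and only if it lies in no mirror, that is, if all the panels around it are of kind (ii). By prop.~3.3 and 3.4, the edges and $2$-cells of $Z$ at $D$ correspond bijectively to the edges and squares of $X$ at $I$. So the type map makes $Z$ the universal cover of the $2$-skeleton of a component $X_u$ of $X$. By prop.~4.1, every type of chamber occurs in $\Omega$.

The group $\Gt_\Omega$ acts on $Z$ by deck transformations, freely on the vertices. If two chambers of $\Omega$ have the same type, an element of $\Gt$ carries one to the other (prop.~3.2), and this element preserves $\Omega$. So $\Gt_\Omega$ is the whole deck group.

\rem For a reflection, the idea of viewing $\Omega$ as a universal cover is due to Alekseevski, Michor and Neretin; I follow the account in [Al 13], \S1.

\medskip
\noi{\it Proof of theorem} 1.1 (a) {\it and of corollary} 1.2. The inverse image of $R$ in $G_u$ is generated by involutions of degree $1$ and $2$. The quotient of $G_u$ by it is $\pi_u$, which is torsion-free (cor.~2.2). So this inverse image contains all elements of finite order, and it is equal to $G_u^2$.

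Let $N$ be the stabilizer in $G_u$ of the set of positive roots of $\Phi_J$. The group $G_u^-=G_J$ is simply transitive on the positive systems of $\Phi_J$, so $N\to\Gt$ is an isomorphism. The subgroup of $N$ corresponding to $\Gt_\Omega$ is a complement to $G_u^2$. This proves (a).

In cor.~1.2, the implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are obvious. The implication (iii) $\Rightarrow$ (iv) follows from (a) and cor.~2.2, and (iv) $\Rightarrow$ (i) follows from (a).

\medskip
\noi{\it Proof of theorem} 1.1 (c). A reflection $s_\alpha$ commutes with $u$ if and only if $u\alpha=\pm\alpha$. If $u\alpha=-\alpha$, it lies in $G_u^-$. If $u\alpha=\alpha$, it acts nontrivially on $F$ and has a fixed point there, so its image in $\Gt$ is one of the $r_H$.

Write $\Sigma=\Sigma_1\sqcup\Sigma_2$, where $\Sigma_1$ consists of the elements which are images of reflections of $G$. The elements of $\Sigma_2$ are then images of involutions of degree $2$. By prop.~4.1, $G_u^1/G_u^-$ is the normal closure of $\Sigma_1$ in $R$. No element of $\Sigma_1$ is conjugate to an element of $\Sigma_2$, so the product of two such elements never has odd order. The Coxeter presentation of $R$ then shows that the quotient of $R$ by this normal closure is the Coxeter group $R_2=\langle\Sigma_2\rangle$. Hence $\Gamma_u\simeq R_2\rtimes\Gt_\Omega$.

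\medskip
\noi{\it Remarks.} 1) The complement is explicit. By prop.~3.3, a loop $J=J_0,J_1,\dots,J_n=J$ of $X_u$ corresponds to $\nu_1\cdots\nu_n\in N$, where $\nu_i=w_{J_{i-1}}w_{J_{i-1}\cup J_i}$. This formula does not change when $S$ is enlarged. So th.~1.1 (a) extends to infinite $S$, by passing to the union over the finite $\theta$-stable subsets.

2) Let $\theta=1$. By cor.~1.2, $\pi_u$ is the quotient of $G_u$ by the subgroup generated by its torsion. As the components of $X$ are aspherical, {\it the homotopy type of $X$ depends only on the abstract group $G$}, and not on $S$.

\sect{5. The groups $\pi_u$ which occur}

From now on $\theta=1$.

\smallskip
\noi{\it Example.} Every finitely generated right-angled Artin group is a $\pi_u$. For each generator $i$, take a triangle $\{x_i,y_i,z_i\}$ with labels $3$. When the generators $i$ and $j$ do not commute, join each of $y_i,z_i$ to each of $y_j,z_j$ by an edge of label $4$. Let $u=\prod x_i$. Then $X_u$ is the subcomplex of the product of the triangles formed by the points $(p_i)$ such that the generators $i$ with $p_i\neq x_i$ pairwise commute. This is a subdivision of the Salvetti complex.

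\medskip
We now prove th.~1.3. Take a local isometry from $Y$ to a Salvetti complex, and replace both complexes by their cubical subdivisions. Each generator $t$ gives two edge labels $t',t''$. Let $\LL$ be the set of labels which occur in $Y$. Write $h\perp k$ if $h$ and $k$ come from distinct commuting generators. The following properties hold in the subdivided Salvetti complex, hence in $Y$:

\smallskip
(L1) no edge is a loop, and the edges at a vertex have distinct labels;

(L2) parallel edges of a cube have the same label, and edges at a vertex span a cube (which is then unique) if and only if their labels are pairwise $\perp$.

\smallskip
\noi Put $\lk(h)=\{k\in\LL:k\perp h\}$ and $\st(h)=\lk(h)\cup\{h\}$.

\medskip
\noi{\it A finite group.} Let $g_h$ be the permutation of the vertex set $Y^0$ which exchanges the two ends of every edge labelled $h$ and fixes the other vertices. Permutations act on the right. If $h\perp k$, then by (L2) the two ends of an $h$-edge either both lie on a $k$-edge, and these edges belong to one square, or neither does. The same is true with $h$ and $k$ exchanged. So $g_h$ and $g_k$ commute.

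Let $q_h\in\prod_{I\subset\LL}\Sym(Y^0)$ be the element whose coordinate of index $I$ is $g_h$ if $h\in I$, and $1$ otherwise. Let $Q$ be the finite group generated by the $q_h$. It acts on $Y^0$ through the coordinate of index $\LL$. The $q_h$ have order $2$, and $q_h$ commutes with $q_k$ if $h\perp k$. For $I\subset\LL$, put $Q_I=\langle q_h:h\in I\rangle$, and put $Q^h=Q_{\LL\sm\{h\}}$.

\stat{Lemma 5.1} {\it We have $Q_I\cap Q_{I'}=Q_{I\cap I'}$. In particular $q_h\notin Q^h$.}

\pf The endomorphism $r_I:(x_M)_{M\subset\LL}\mapsto(x_{M\cap I})_{M\subset\LL}$ fixes $q_h$ for $h\in I$, and kills the other $q_h$. So it retracts $Q$ onto $Q_I$, and $r_Ir_{I'}=r_{I\cap I'}$.

\rem The $g_h$ are a form of the canonical completion of [HW 08]. The device which forces the retractions $r_I$ to exist is that of the ``retractable groups'' of [ABO 22].

\medskip
\noi{\it A finite cover.} Fix $y_0\in Y^0$. To an edge path from $y_0$ with labels $h_1,\dots,h_n$, attach $q=q_{h_1}\cdots q_{h_n}$. This element depends only on the homotopy class of the path, and the path ends at $y_0q$. Let $Y'$ be the cover of $Y$ defined by the kernel of the resulting homomorphism $\pi_1(Y,y_0)\to Q$. Its vertices are identified with elements of $Q$. The vertex $q$ lies on an $h$-edge if and only if $g_h$ moves $y_0q$, and the other end of that edge is $qq_h$. A cube of $Y'$ is given by a vertex $q$ and a set $T$ of pairwise $\perp$ labels of edges at $q$. We denote it by $(q,T)$; its vertex set is $qQ_T$.

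\medskip
\noi{\it The Coxeter graph.} For $h\in\LL$, define a bipartite graph $\Lambda_h$ with two kinds of vertices:

\smallskip
the {\it ends}, which are the cosets $qQ^h$, for $q$ a vertex of $Y'$;

the {\it midpoints}, which are the cosets $qQ_{\st(h)}$, for $q$ a vertex lying on an $h$-edge.

\smallskip
\noi The midpoint $qQ_{\st(h)}$ is joined to the two distinct ends $qQ^h$ and $qq_hQ^h$. This is well defined, since $Q_{\st(h)}=Q_{\lk(h)}\times\langle q_h\rangle$.

Let $\Delta$ be the disjoint union of the $\Lambda_h$, with labels $3$, together with the following edges of label $4$. {\it If $k\notin\st(h)$, each midpoint $qQ_{\st(h)}$ of $\Lambda_h$ is joined to every vertex of $\Lambda_k$ except the end $qQ^k$.} This is well defined, since $Q_{\st(h)}\subset Q^k$.

To a cube $c=(q,T)$ of $Y'$, attach the set $J(c)$ which has one element in each $\Lambda_h$: the midpoint $qQ_{\st(h)}$ if $h\in T$, and the end $qQ^h$ if $h\notin T$. It does not depend on the choice of $q$ in $qQ_T$. No two of its elements are adjacent, so it is admissible.

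\stat{Proposition 5.2} {\it The map $c\mapsto J(c)$ defines an isomorphism from the cubical subdivision of $Y'$ onto a component of $X$.}

\pf The set $J(c)$ determines $T$. By lemma 5.1 it also determines $\bigcap_{h\notin T}qQ^h=qQ_T$. So the map is injective.

Let us list the slides from $J(c)$. For $h\in T$, the element in $\Lambda_h$ can slide to either of the two adjacent ends. This gives the sets attached to the two facets $(q,T\sm\{h\})$ and $(qq_h,T\sm\{h\})$ of $c$.

Now let $h\notin T$, and suppose that the end $qQ^h$ can slide to a midpoint. Write this midpoint as $q'Q_{\st(h)}$, where $q'$ lies on an $h$-edge and $q'Q^h=qQ^h$. For every $k\notin\st(h)$, the element of $J(c)$ in $\Lambda_k$ must be the end $q'Q^k$. Hence $T\subset\lk(h)$, and lemma 5.1 gives $q'^{-1}q\in Q_{\lk(h)}$. This group commutes with $q_h$, so it preserves the set of points moved by $g_h$. Therefore $q$ lies on an $h$-edge, $c'=(q,T\cup\{h\})$ is a cube, and the slide leads to $J(c')$. Conversely, every such cube $c'$ gives a slide.

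So the slides from $J(c)$ correspond bijectively to the edges of the subdivision at the centre of $c$. Consider two of them, in $\Lambda_h$ and $\Lambda_k$. Each involves a midpoint, so they are along distant edges if and only if $h\perp k$. By (L2), and by the proof of prop.~2.1, a set of slides spans a cube of $X$ exactly when the corresponding edges span a cube of the subdivision. The proposition follows.

\smallskip
Taking $u=u_{J(c)}$ for any $c$ proves th.~1.3. I do not determine which special groups occur without passing to a finite cover.

\sect{6. The groups with property (P)}

By cor.~1.2, property (P) means that all components of $X$ are simply connected. Theorem 1.4 follows from the next two propositions.

\stat{Proposition 6.1} {\it If $\Delta$ has a cycle of odd edges, or a full subgraph of kind} (D) {\it or} (E), {\it then} (P) {\it fails.}

\pf The component of $X$ containing a set $\{s\}$ is the component of $s$ in the graph of odd edges. This settles the case of a cycle. In the other two cases we give a loop whose image in $A$ is not $1$.

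\smallskip
{\it Kind} (D). Let $x,x'$ be the leaves at $v_0$, and $z,z'$ those at $v_{2k+1}$. Start from $\{x,z,v_2,v_4,\dots,v_{2k}\}$, and perform the slides
$$x\to v_0\to x',\qquad v_2\to v_1,\ \dots,\ v_{2k}\to v_{2k-1},$$
$$z\to v_{2k+1}\to z',\qquad v_{2k-1}\to v_{2k},\ \dots,\ v_1\to v_2.$$
Then repeat them, with $x,z$ and $x',z'$ interchanged. We get a loop in which any two consecutive slides are along distinct edges which are not distant. In the corresponding word, consecutive letters never commute. So this word is reduced, and it is not $1$ in $A$.

\smallskip
{\it Kind} (E). Let $c$ be the centre, and let $c,a_i,b_i$ $(i=1,2,3)$ be the legs. Start from $\{b_1,b_2\}$. Move the element at $b_2$ to $b_3$, then the one at $b_1$ to $b_2$, then the one at $b_3$ to $b_1$. Let $t_i$ be the label of $c\to a_i$. Killing the other generators maps $A$ onto the free group on $t_1,t_2,t_3$. The image of our loop is $t_2^{-1}t_3t_1^{-1}t_2t_3^{-1}t_1\neq1$.

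\stat{Proposition 6.2} {\it Suppose that} (P) {\it fails, and let $\gamma$ be a shortest edge loop of $X$ which is not null-homotopic. Let $E$ be the set of edges of $\Delta$ along which $\gamma$ slides, and let $T$ be the full subgraph of $\Delta$ on their endpoints. If $T$ is a forest, it contains a tree of kind} (D) {\it or} (E).

\pf Repeat $\gamma$ periodically. At a given time, a vertex of $\Delta$ is {\it occupied} if it belongs to the current admissible set.

Let $e=\{a,b\}\in E$. An {\it excursion of type} $(a,b)$ is a segment of $\gamma$ which begins with a slide $a\to b$, ends with a slide $b\to a$, and has no other slide along $e$. In the forest $E$, the number of occupied vertices on one side of $e$ is changed only by slides along $e$. So $e$ is crossed in both directions, and there are excursions of both types $(a,b)$ and $(b,a)$. The interior of an excursion contains a slide along an edge which is not distant from $e$. Otherwise its first slide could be pushed across squares and cancelled with its last one, and $\gamma$ would not be shortest.

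Call the excursion {\it stationary} if the element at $b$ does not move between the first and last slides. Clearly:

\smallskip
(1) {\it If an excursion of type $(a,b)$ is not stationary, $b$ lies on a second edge of $E$.}

\smallskip
A {\it chain from} $a$ is a path $a=v_0,v_1,\dots,v_{2k+1}$ in $T$ such that $v_{2i-1}v_{2i}\in E$ for $1\leqslant i\leqslant k$, and such that $v_{2k+1}$ lies on two edges of $E$ outside the path. Its last vertex is thus a {\it branch vertex}, i.e.\ has degree $\geqslant3$ in $T$.

\smallskip
(2) {\it If there is a stationary excursion of type $(a,b)$, there is a chain from $a$ with $v_1\neq b$.}

\smallskip
We use induction on the length of the excursion. Consider the first interior slide along an edge $f$ not distant from $e$. As $b$ stays occupied, $f$ is distant from $b$. So $f$ does not contain $a$, and it contains a neighbour $c\neq b$ of $a$. The vertex $c$ was unoccupied at the start, and the earlier slides have not touched it. So our slide is of the form $d\to c$, with $d\neq a$. The vertex $c$ must be vacated before the final slide $b\to a$. Let $c\to d'$ be the first slide which vacates it. We have $d'\neq a$, since $b$ is occupied. If $d'\neq d$, the path $a,c$ is a chain. If $d'=d$, we have a shorter stationary excursion, of type $(d,c)$. It gives a chain from $d$ whose second vertex is not $c$, and we put $a,c$ in front of that chain. This proves (2).

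\smallskip
Assume now that $T$ contains no tree of kind (D) or (E), and work in one component of $T$. The edge at a leaf belongs to $E$, and by (1) an excursion towards the leaf is stationary. So, by (2), there are branch vertices. Choose a branch vertex $v$ such that at most one component of $T\sm\{v\}$ adjacent to $v$ contains branch vertices. The other adjacent components are paths hanging from $v$. Call them the {\it legs}; there are at least two.

Let $v=x_0,x_1,\dots,x_l$ be a leg. Then $x_lx_{l-1}\in E$. Suppose that $x_{i+1}x_i\in E$, with $i\geqslant1$. By (2), an excursion of type $(x_{i+1},x_i)$ is not stationary, so $x_ix_{i-1}\in E$ by (1). Thus all edges of all legs are in $E$.

It follows that {\it there is no chain from $v$}. Indeed such a chain could not start along a leg, and together with the first edges of two legs it would form a tree of kind (D).

By (1) and (2), no leg has length $1$. As there is no tree of kind (E), there are exactly two legs, and $v$ has exactly one other neighbour $w$. Moreover $vw\notin E$. For otherwise an excursion of type $(v,w)$ would not be stationary, by (2); then $w$ would lie on a second edge of $E$, by (1), and we would get a tree of kind (E).

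Finally, apply (2) to an excursion of type $(x_{l-1},x_l)$ on a leg. We get a chain from $x_{l-1}$, heading towards $v$. It cannot end at $v$, which lies on only two edges of $E$, and it cannot end in a leg. So it passes through $v$ and then $w$. Since $vw\notin E$, the vertex $v$ has even index in this chain. The part of the chain beginning at $v$ is then a chain from $v$, a contradiction.

\medskip
\noi{\bf The affine types.} Theorem 1.4 shows that (P) fails for an irreducible affine group exactly in the three cases below. The last column gives the degree of the involution found in prop.~6.1.
$$\begin{array}{|c|c|c|}
\hline
\hbox{type}&\hbox{obstruction}&\deg(u)\\
\hline
\widetilde A_n,\ n\geqslant2&\hbox{cycle}&1\\
\hline
\widetilde D_n,\ n\geqslant5\hbox{ odd}&\hbox{(D)}&(n-1)/2\\
\hline
\widetilde E_6&\hbox{(E)}&2\\
\hline
\end{array}$$
Indeed, every other affine graph is a tree without three legs of length $2$, and without two branch vertices at odd distance. The three cases are precisely those where the finite Weyl group does not contain $-1$.

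\medskip
\noi{\bf Arbitrary graphs.} The following shows that no criterion checkable in polynomial time exists in general, unless P $=$ NP.

\stat{Proposition 6.3} {\it Deciding whether a Coxeter graph with labels $3$ and $4$ defines a group with property} (P) {\it is coNP-hard.}

\pf Take a Boolean formula in conjunctive normal form, with clauses numbered $1,\dots,n$. For each occurrence $\lambda$ of a literal, take an edge $e_\lambda=\{l_\lambda,r_\lambda\}$ of label $3$. Take also two paths $x,v,x'$ and $z,v',z'$ with labels $3$. Call two distinct occurrences {\it incompatible} if they are in the same clause or are contradictory. Add edges of label $4$ joining:

\smallskip
$v$ to $l_\lambda$, for $\lambda$ in clause $1$, and $v'$ to $r_\lambda$, for $\lambda$ in clause $n$;

$r_\lambda$ to $l_\mu$, for $\lambda$ in clause $i$ and $\mu$ in clause $i+1$;

each end of $e_\lambda$ to each end of $e_\mu$, for $\lambda$ and $\mu$ incompatible.

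\smallskip
If the formula is satisfiable, choose a true literal in each clause. This gives a full subgraph of kind (D), so (P) fails.

Conversely, suppose that (P) fails, and take $\gamma,E,T$ as in prop.~6.2. Each $e_\lambda$ is a component of the graph of odd edges. So if $e_\lambda\in E$, one of its ends is occupied at all times. Hence the occurrences $\lambda$ with $e_\lambda\in E$ are pairwise compatible. It follows that $T$ is a forest, whose only possible branch vertices are $v$ and $v'$. No vertex lies on three odd edges, so prop.~6.2 gives a tree of kind (D) in $T$. Thus $T$ joins $v$ to $v'$, and each clause has an occurrence $\lambda$ with $e_\lambda\in E$. These occurrences are compatible, so the formula is satisfiable.

\bigskip
\begin{center}{\sc References}\end{center}

\noi[AB 08] P. Abramenko \& K.S. Brown, {\it Buildings: Theory and Applications}, GTM {\bf248}, Springer, 2008.

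\noi[ABO 22] K. Auinger, J. Bitterlich \& M. Otto, {\it Finite approximation of free groups I: the $F$-inverse cover problem}, arXiv preprint, 2022.

\noi[Ag 13] I. Agol, {\it The virtual Haken conjecture}, Doc. Math. {\bf18} (2013), 1045--1087.

\noi[Al 12] D. Allcock, {\it Normalizers of parabolic subgroups of Coxeter groups}, arXiv:1105.0253.

\noi[Al 13] D. Allcock, {\it Reflection centralizers in Coxeter groups}, arXiv:1106.3822.

\noi[BH 99] B. Brink \& R.B. Howlett, {\it Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. {\bf136} (1999), 323--351.

\noi[Bo 68] N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chap. IV--VI}, Hermann, Paris, 1968.

\noi[Bor 98] R.E. Borcherds, {\it Coxeter groups, Lorentzian lattices, and K3 surfaces}, Int. Math. Res. Not. (1998), 1011--1031.

\noi[Br 96] B. Brink, {\it On centralizers of reflections in Coxeter groups}, Bull. London Math. Soc. {\bf28} (1996), 465--470.

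\noi[CW 04] J. Crisp \& B. Wiest, {\it Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. {\bf4} (2004), 439--472.

\noi[DK 92] G. Duchamp \& D. Krob, {\it The lower central series of the free partially commutative group}, Semigroup Forum {\bf45} (1992), 385--394.

\noi[DPR 25] J.M. Douglass, G. Pfeiffer \& G. R\"ohrle, {\it Parabolic normalizers in finite Coxeter groups as subdirect products}, arXiv:2509.15850.

\noi[GP 07] R. Ghrist \& V. Peterson, {\it The geometry and topology of reconfiguration}, Adv. in Appl. Math. {\bf38} (2007), 302--323.

\noi[Ho 80] R.B. Howlett, {\it Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. {\bf21} (1980), 62--80.

\noi[HW 08] F. Haglund \& D.T. Wise, {\it Special cube complexes}, Geom. Funct. Anal. {\bf17} (2008), 1551--1620.

\noi[MSSV 24] A. Michael, Y. Santos Rego, P. Schwer \& O. Varghese, {\it Involutions in Coxeter groups}, arXiv:2404.03283.

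\noi[Nu 11] K. Nuida, {\it On centralizers of parabolic subgroups in Coxeter groups}, arXiv:math/0501061.

\noi[Nu 22] K. Nuida, {\it A note on centralizers of involutions in Coxeter groups}, arXiv:2212.14767.

\noi[Ric 82] R.W. Richardson, {\it Conjugacy classes of involutions in Coxeter groups}, Bull. Austral. Math. Soc. {\bf26} (1982), 1--15.

\noi[Rie 13] S. Rieken, {\it Moduli of real pointed quartic curves}, arXiv:1311.7563.

\noi[Se 23] J-P. Serre, {\it Groupes de Coxeter finis : centralisateurs d'involutions}, Springer LNM {\bf2313} (2023), 279--300; arXiv:2203.09979.

\noi[Vo 82] D.A. Vogan, {\it Irreducible characters of semisimple Lie groups IV. Character-multiplicity duality}, Duke Math. J. {\bf49} (1982), 943--1073.

\end{document}
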